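\documentclass[letterpaper,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jsr}{\hat\rho}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Characterizations and undecidability\\ of the echo state property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a necessary and sufficient condition on the weight matrix $W$ under which a standard or leaky $\tanh$ network has the echo state property (ESP) for all inputs. The joint spectral radius of the matrices $(1-a)I+aDW$, where $a$ is the leak rate and $D$ runs through the diagonal $0$--$1$ matrices, must not exceed one. This condition is also equivalent to incremental input-to-state stability, to fading memory, and to the formally much weaker requirement that any two solutions with the same input come arbitrarily close. At the critical value one, strongly connected networks forget their initial state at the exact worst-case rate $t^{-1/2}$. We then show that the ESP is undecidable for rational weight matrices with 88 neurons, and for single-input networks with 177 neurons. Hence no finite algebraic test, and in particular no linear matrix inequality, characterizes it in general.
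\end{abstract}

\section{Introduction}

Echo state networks were proposed by Jaeger in \cite{Jae01}. In the standard form ($a=1$) and the leaky form ($0<a<1$, cf.\ \cite{JLP07}) they are given by
\begin{equation}\label{eq:net}
x(t+1)=(1-a)x(t)+a\tanh\big(Wx(t)+u(t)\big).
\end{equation}
The matrix $W$ is fixed in advance, and only a readout of the state is trained. This makes sense only if the input history determines the state. That requirement is the echo state property (ESP), the basic stability notion of reservoir computing.

Conditions on $W$ that guarantee the ESP for every input have been sought from the start. For $a=1$ the classical results \cite{Jae01,BuY06,YJK12} read
\begin{equation}\label{eq:known}
\begin{aligned}
\|W\|_2<1\ &\Rightarrow\ W\text{ diagonally Schur stable}\\
&\Rightarrow\ \mathrm{ESP}\ \Rightarrow\ \rho(W)\le1,
\end{aligned}
\end{equation}
where $\rho$ is the spectral radius. The common rule $\rho(W)<1$ is not sufficient \cite{YJK12}. Mayer \cite{May17} showed that $\|W\|_2=1$ is still sufficient. Further sufficient conditions, in the form of linear matrix inequalities (LMIs), are given in \cite{RWM21,DLF22,GPK26}. The gap between the necessary and the sufficient conditions has remained open and has been explored numerically \cite{Bas17,Gal19}.

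A second gap concerns the definition. For general driven systems, convergence of each pair of solutions does not imply the ESP, even on a compact state space \cite{OrR25}.

Several questions arise. Is there a condition on $W$ that is both necessary and sufficient? What happens on the boundary of the stability region? Do the uniform and non-uniform notions of forgetting differ for \eqref{eq:net}? Can the ESP be decided from the entries of $W$?

We answer these four questions. Let $\jsr(W,a)$ be the joint spectral radius of the $2^n$ matrices $(1-a)I+aDW$ with $D$ diagonal and $D_{ii}\in\{0,1\}$. \textit{The network \eqref{eq:net} has the ESP for all inputs if and only if $\jsr(W,a)\le1$}, see Theorem~\ref{thm:main}. The same theorem shows that the ESP is equivalent to a whole range of properties, from a pointwise limit property to fading memory. Theorem~\ref{thm:rates} gives the rate of forgetting on the boundary. Finally, \textit{the ESP is undecidable, already for a fixed number of neurons and a single input}, see Theorem~\ref{thm:undec}.

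One part of the criterion is known in substance. If all Jacobians are contractions in a common norm, then the ESP holds, see e.g.\ \cite[Corollary~1]{JeK26}. By \cite{RoS60}, such a norm exists exactly when $\jsr<1$. Linear inclusions of this kind are also classical in absolute stability theory \cite{MoP89}. Our contribution is the necessity, the critical case $\jsr=1$, and the undecidability.

Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:main} states the main results. Sufficiency is proved in Section~\ref{sec:suff}, necessity in Section~\ref{sec:nec}, and the rates in Section~\ref{sec:rates}. Section~\ref{sec:undec} contains the reduction from Post's correspondence problem.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} We write $|\cdot|$ for the maximum norm on $\R^n$ and $\|\cdot\|$ for the induced matrix norm. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the usual ones, $e_i$ are the unit vectors, and $\one$ is the vector of ones. Inequalities between vectors and the function $\tanh$ act componentwise. The classes $\Kinf$ and $\KL$ of comparison functions are the standard ones.

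A matrix $W$ is \emph{strongly connected} if for all $i\ne j$ there are indices $i=i_0,\dots,i_k=j$ with $W_{i_0i_1}\cdots W_{i_{k-1}i_k}\neq0$. This includes every $1\times1$ matrix.

Let $W\in\R^{n\times n}$ and $a\in(0,1]$. We denote by $\Sigma(W,a)$ the system \eqref{eq:net} with state space $X:=[-1,1]^n$ and inputs $u(t)\in\R^n$. Its right-hand side $F(x,u)$ maps $X\times\R^n$ into $X$. The solution at time $t\ge 0$ with initial state $x$ is $\phi(t,x,u)$.

\begin{remark}
In applications $u=Bv+b$, with an input matrix $B$, a signal $v$ and a bias $b$. A condition on $W$ alone has to cover all $B$ and $b$, so we treat $u$ as free. Equivalently, one may fix any $B$ of rank $n$.
\end{remark}

\subsection{Echo states and forgetting}

A \emph{response} to an input $(u(t))_{t<0}$ is a sequence $(x(t))_{t\le0}$ in $X$ that satisfies \eqref{eq:net}. By compactness, every input has at least one response.

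\begin{definition}
$\Sigma(W,a)$ has the
\begin{enumerate}[(i)]
\item \emph{echo state property (ESP)} if every bounded input has exactly one response;
\item \emph{periodic echo state property (pESP)} if every periodic input has exactly one response;
\item \emph{limit property (LIM)} if for all $x,x'\in X$ and all bounded $u$
\[
\inf_{t\ge0}|\phi(t,x,u)-\phi(t,x',u)|=0 .
\]
\end{enumerate}
\end{definition}

The next three notions are uniform, and they also allow different inputs. They refer to all $x,x'\in X$ and all inputs $u,u'$, bounded or not. We abbreviate
\[
\Delta(t):=|\phi(t,x,u)-\phi(t,x',u')|,\quad \delta u(s):=|u(s)-u'(s)|.
\]

\begin{definition}
$\Sigma(W,a)$
\begin{enumerate}[(i)]
\item is \emph{uniformly forgetting (UF)} if for every $\eps>0$ there are $T\in\mathbb N$ and $\delta>0$ such that $\Delta(T)\le\eps$ whenever $\delta u(s)\le\delta$ for $0\le s<T$;
\item is \emph{incrementally input-to-state stable ($\delta$ISS)} if there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that for all $t\geq 0$
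\[
\Delta(t)\le\beta(|x-x'|,t)+\gamma\big(\max_{0\le s<t}\delta u(s)\big);
\]
\item has \emph{fading memory (FM)} if there are $\beta\in\KL$ and $\gamma\in\Kinf$ such that for all $t\geq0$
\[
\Delta(t)\le\beta(|x-x'|,t)+\gamma\big(\max_{0\le s<t}2^{s+1-t}\delta u(s)\big).
\]
\end{enumerate}
\end{definition}

The $\delta$ISS property is due to Angeli \cite{Ang02}. FM is a discrete-time version, with a fixed kernel, of the state-space fading memory of \cite{BCS26}, which builds on \cite{BoC85}.

\begin{remark}\label{rem:window}
The set $X$ is invariant and the system is time-invariant. Hence UF gives $\Delta(t)\le\eps$ for every $t\ge T$ such that $\delta u(s)\le\delta$ for $t-T\le s<t$.
\end{remark}

The speed of forgetting is measured by the nonincreasing sequence
\[
\eta(t):=\sup_{x,x'\in X}\ \sup_u\ |\phi(t,x,u)-\phi(t,x',u)|.
\]

\subsection{The joint spectral radius}

Let $\Mc$ be a compact set of matrices, and let $\Mc^t$ be the set of products of $t$ of its elements. The \emph{joint spectral radius} \cite{RoS60} is
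\[
\jsr(\Mc):=\lim_{t\to\infty}\max_{\Pi\in\Mc^t}\|\Pi\|^{1/t}.
\]
For every $t\ge1$ and every induced norm,
\begin{equation}\label{eq:three}
\max_{\Pi\in\Mc^t}\rho(\Pi)\le\jsr(\Mc)^t\le\max_{\Pi\in\Mc^t}\|\Pi\|.
\end{equation}
The theorem of Berger and Wang \cite{BeW92} states that
\begin{equation}\label{eq:BW}
\jsr(\Mc)=\sup_{t\ge1}\max_{\Pi\in\Mc^t}\rho(\Pi)^{1/t}.
\end{equation}

Let $\Dc$ be the set of diagonal matrices with diagonal entries in $[0,1]$, and put
\begin{gather*}
M(D):=(1-a)I+aDW,\\
\jsr(W,a):=\jsr(\{M(D):D\in\Dc\}).
\end{gather*}
The norm of a product is convex in each factor. Thus $\jsr(W,a)$ does not change if $D$ is restricted to $0$--$1$ matrices.

These matrices describe differences of solutions. For $h\neq0$ let
\[
S(p,h):=\frac{\tanh(p+h)-\tanh p}{h}
=\frac{2h^{-1}\sinh h}{\cosh(2p+h)+\cosh h}.
\]
From the second expression and the bounds $y-y^3/3\le\tanh y<y$ for $y>0$, we get
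\begin{equation}\label{eq:slope}
\begin{gathered}
0<S(p,h)\le S(-h/2,h)=\frac{\tanh(h/2)}{h/2}<1,\\
S(-h/2,h)\ge1-h^2/12 .
\end{gathered}
\end{equation}
With $z:=x-x'$, $p:=Wx'+u$ and $h:=Wz$ we have
\begin{equation}\label{eq:diff}
F(x,u)-F(x',u)=M(D)z,\qquad D_{ii}=S(p_i,h_i).
\end{equation}
Here $D_{ii}\in[0,1]$ may be chosen freely if $h_i=0$.

\section{Motivation and main results}\label{sec:main}

Recall that $W$ is diagonally Schur stable if $\|RWR^{-1}\|_2<1$ for some invertible diagonal $R$. Two examples show how far the conditions in \eqref{eq:known} are from being exact.

\begin{example}\label{ex:rankone}
Let $a=1$ and $W=g\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ with $g>0$. Then $\rho(W)=0$ for every $g$. The minimum of $\|RWR^{-1}\|_2$ over invertible diagonal $R$ is $2g$, so $W$ is diagonally Schur stable only for $g<1/2$. A product of matrices $DW$ has rank at most one, and its trace is the product of the numbers $g(D_{11}-D_{22})$. By \eqref{eq:BW}, $\jsr(W,1)=g$. Theorem~\ref{thm:main} below shows that the ESP holds exactly for $g\le1$.
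\end{example}

\begin{example}\label{ex:jordan}
Let $a=1$ and $W=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. All products are triangular, so $\jsr(W,1)=1$ and the ESP holds. The powers of $W$ are unbounded. Hence there is no norm in which this network is even nonexpansive.
\end{example}

\subsection{Characterizations of the echo state property}

\begin{theorem}\label{thm:main}
Let $W\in\R^{n\times n}$ and $a\in(0,1]$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\jsr(W,a)\le1$.
\item $\Sigma(W,a)$ is UF.
\item $\Sigma(W,a)$ has FM.
\item $\Sigma(W,a)$ is $\delta$ISS.
\item $\Sigma(W,a)$ has the ESP.
\item $\Sigma(W,a)$ has the pESP.
\item $\Sigma(W,a)$ has the LIM property.
\end{enumerate}
\end{theorem}

\begin{proof}
We assemble the proof from the results of Sections~\ref{sec:suff} and~\ref{sec:nec}.

(i) $\Rightarrow$ (ii). This is Proposition~\ref{prop:UF}.

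(ii) $\Rightarrow$ (iii). This is Lemma~\ref{lem:FM}.

(iii) $\Rightarrow$ (iv). The weights in FM are at most one.

(iv) $\Rightarrow$ (v), (vii). Two solutions with the same input differ by at most $\beta(2,t)$ after $t$ steps. This gives LIM. For two responses $t$ can be taken arbitrarily large, so they coincide.

(v) $\Rightarrow$ (vi). Periodic inputs are bounded.

(vi) $\Rightarrow$ (i) and (vii) $\Rightarrow$ (i). This is Proposition~\ref{prop:nec}.
\end{proof}

In particular, for $g\geq0$ the network $\Sigma(gW,1)$ has the ESP exactly when $g\,\jsr(W,1)\le1$.

The second theorem, proved in Section~\ref{sec:rates}, describes the transition at $\jsr=1$.

\begin{theorem}\label{thm:rates}
\begin{enumerate}[(i)]
\item If $\jsr(W,a)<\lambda<1$, then $\eta(t)\le C\lambda^t$ for some $C$.
\item If $\jsr(W,a)=1$ and $W$ is strongly connected, then there are $c_1,c_2>0$ with
\[
c_1t^{-1/2}\le\eta(t)\le c_2t^{-1/2}\qquad\forall t\ge1.
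\]
\item If $\jsr(W,a)>1$, then $\inf_t\eta(t)>0$.
\end{enumerate}
\end{theorem}

\subsection{Undecidability}

By \eqref{eq:three} and \eqref{eq:BW}, the number $\jsr(W,a)$ can be computed to any accuracy. Moreover, a failure of the ESP is always certified by one product with spectral radius above one. Nevertheless the criterion cannot be turned into a finite test.

\begin{theorem}\label{thm:undec}
Both of the following problems are undecidable.
\begin{enumerate}[(i)]
\item Given $W\in\Q^{88\times88}$, does $\Sigma(W,1)$ have the ESP?
\item Given $W\in\Q^{177\times177}$ and $b\in\{0,1\}^{177}$, does the network
\[
x(t+1)=\tanh\big(Wx(t)+b\,v(t)\big)
\]
have exactly one response to every bounded scalar input $v$?
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:undec}. Since the first-order theory of the real field is decidable \cite{Tar51}, we obtain:

\begin{corollary}
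The set of $W\in\R^{88\times88}$ for which $\Sigma(W,1)$ has the ESP is not definable by a first-order formula in polynomial equations and inequalities with rational coefficients. In particular, it is not described by the feasibility of a finite system of LMIs whose data are polynomials in $W$ with rational coefficients.
\end{corollary}

\section{Sufficiency of the criterion}\label{sec:suff}

We first construct a Lyapunov function for differences of solutions of a strongly connected network. General networks are then treated as cascades.

\subsection{Strongly connected networks}

Let $\Sc$ consist of the identity and all finite products of matrices $M(D)$, $D\in\Dc$. It is classical that a compact set of matrices with $\jsr\le1$ and no common invariant subspace has bounded products, see e.g.\ \cite{Els95}. Our matrices may have common invariant subspaces (Example~\ref{ex:rankone}), so we give a direct proof. It uses the trace argument familiar from Burnside's work on matrix groups.

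\begin{lemma}\label{lem:bounded}
If $W$ is strongly connected and $\jsr(W,a)\le1$, then $\Sc$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:three}, $|\tr\Pi|\le n$ for all $\Pi\in\Sc$. The linear span $\mathcal A$ of $\Sc$ is an algebra, and it follows that
\begin{equation}\label{eq:trace}
\sup_{\Pi\in\Sc}|\tr(Y\Pi)|<\infty\qquad\forall\, Y\in\mathcal A .
\end{equation}
Let $E_i:=e_ie_i^\top$. Then $aE_iW=M(E_i)-M(0)\in\mathcal A$. Given $i$ and $j$, choose indices $i=i_0,\dots,i_k=j$ as in the definition of strong connectivity, with $k=0$ if $i=j$. We have
\[
E_{i_0}W E_{i_1}W\cdots E_{i_k}W=W_{i_0i_1}\cdots W_{i_{k-1}i_k}\;e_ie_j^\top W .
\]
Hence $Y:=e_ie_j^\top W$ belongs to $\mathcal A$. Since $\tr(Y\Pi)=(W\Pi)_{ji}$, \eqref{eq:trace} shows that $C:=\sup_{\Pi\in\Sc}\|W\Pi\|$ is finite. Now
\[
\|M(D)\Pi\|\le(1-a)\|\Pi\|+aC .
\]
Induction on the length of the product gives $\|\Pi\|\le\max\{1,C\}$.
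\end{proof}

Under the assumptions of Lemma~\ref{lem:bounded} we define, as in \cite{RoS60}, the norm $V(z):=\sup_{\Pi\in\Sc}|\Pi z|$. For some $K\ge1$, all $z$ and all $D\in\Dc$,
\begin{equation}\label{eq:V}
|z|\le V(z)\le K|z|,\qquad V(M(D)z)\le V(z).
\end{equation}
The linear maps $M(D)$ need not decrease $V$ strictly. The nonlinear network does.

\begin{lemma}\label{lem:diss}
Let $W$ be strongly connected and $\jsr(W,a)\le1$. There is $c>0$ such that for all $x,x'\in X$ and $u,u'\in\R^n$, with $r:=V(x-x')$,
\[
V\big(F(x,u)-F(x',u')\big)\le r-cr^3+K|u-u'|.
\]
\end{lemma}

\begin{proof}
Since $|F(x',u)-F(x',u')|\le|u-u'|$, we may assume that $u=u'$. We may also assume that $r>0$. Let $z,p,h,D$ be as in \eqref{eq:diff}. Then $|h|\le2\|W\|$ and $r\le 2K$.

The function $s\mapsto s^{-2}\big(1-S(-s/2,s)\big)$ is continuous and positive for $s\ne0$, and it tends to $1/12$ at zero. By \eqref{eq:slope} there is thus $\kappa\in(0,1)$, depending only on $W$, such that $D_{ii}\le1-\kappa h_i^2$ for all $i$.

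Call an index $i$ \emph{small} if $|h_i|\le r/(2K)$, and \emph{large} otherwise. Put $\theta:=\kappa r^2/(4K^2)\in(0,1)$. For large $i$ we have $D_{ii}\le1-\theta$. Define $D',D''\in\Dc$ by
\[
(D'_{ii},D''_{ii}):=
\begin{cases}
(D_{ii},\,D_{ii}), & i\text{ small},\\
(D_{ii}/(1-\theta),\,0), & i\text{ large}.
\end{cases}
\]
Then $D=(1-\theta)D'+\theta D''$, and hence
\[
M(D)=(1-\theta)M(D')+\theta M(D'').
\]
By \eqref{eq:V} we have $V(M(D')z)\le r$ and
\[
V(M(D'')z)\le(1-a)r+aK|D''h|\le(1-a/2)r .
\]
Therefore $V(M(D)z)\le r-a\theta r/2$. This is the claim with $c:=a\kappa/(8K^2)$.
\end{proof}

\subsection{Uniform forgetting and fading memory}

In the first step of the next proof, a dissipation inequality yields a uniform bound on the time of a first visit to a small ball. Stability then turns this visit into uniform convergence. This is the argument via the uniform limit property of Mironchenko and Wirth \cite{MiW18}, which extends \cite{SoW96}. We apply it to differences of solutions.

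\begin{proposition}\label{prop:UF}
If $\jsr(W,a)\le1$, then $\Sigma(W,a)$ is UF.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $W$ be strongly connected. Given $\eps>0$, choose $\delta>0$ and $T\in\mathbb N$ with
\[
K\delta\le\min\{\eps/2,\;c\eps^3/16\},\qquad T\ge32K/(c\eps^3).
\]
Let $\delta u(s)\le\delta$ for $0\le s<T$, and put
\[
r(t):=V\big(\phi(t,x,u)-\phi(t,x',u')\big).
\]
By Lemma~\ref{lem:diss}, for $t<T$,
\begin{align*}
r(t)>\eps/2\ &\Rightarrow\ r(t+1)\le r(t)-c\eps^3/16,\\
r(t)\le\eps/2\ &\Rightarrow\ r(t+1)\le\eps .
\end{align*}
Since $r(0)\le2K$, the first line shows that $r(t)\le\eps/2$ for some $t\le T$. The two lines together show that $r(t)\le\eps$ implies $r(t+1)\le\eps$. Hence $\Delta(T)\le r(T)\le\eps$.

\textbf{Step 2.} Let $W=\left(\begin{smallmatrix}W_1&0\\W_{21}&W_2\end{smallmatrix}\right)$, where $\Sigma(W_1,a)$ and $\Sigma(W_2,a)$ are UF. We show that $\Sigma(W,a)$ is UF. The second block $x_2$ of the state solves $\Sigma(W_2,a)$ with input $u_2+W_{21}x_1$.

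Given $\eps$, take $T_2,\delta_2$ from UF of the second block. Then take $T_1,\delta_1$ from UF of the first block, with accuracy
\[
\eps_1:=\min\Big\{\eps,\ \frac{\delta_2}{2(1+\|W_{21}\|)}\Big\}.
\]
Let $T:=T_1+T_2$, and let $\delta u(s)\le\min\{\delta_1,\delta_2/2\}$ for $0\le s<T$. By Remark~\ref{rem:window}, the first blocks of the two solutions differ by at most $\eps_1$ for $T_1\le t\le T$. So the inputs of the second blocks differ by at most $\delta_2$ for $T_1\le t<T$. This gives $\Delta(T)\le\eps$.

\textbf{Step 3.} After renumbering the neurons, any $W$ is block lower triangular with strongly connected diagonal blocks $W_1,\dots,W_k$. All products in $\Sc$ have the same block structure, so $\jsr(W_i,a)\le\jsr(W,a)\le1$. Steps 1 and 2 and induction on $k$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:FM}
If $\Sigma(W,a)$ is UF, then it has FM.
\end{lemma}

\begin{proof}
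Let $L:=1+\|W\|$, so that
\[
|F(x,u)-F(x',u')|\le L|x-x'|+|u-u'|.
\]
By the triangle inequality, we may vary the initial state and the input separately.

First let $u=u'$ and $r:=|x-x'|$. By UF, $\eta(t)\to0$. Hence the nondecreasing function
\[
\psi(r):=\sup_{t\ge0}\min\{L^tr,\eta(t)\}
\]
tends to $0$ as $r\to0$. We have
\[
\Delta(t)\le\min\{L^tr,\eta(t)\}\le\sqrt{\psi(r)\eta(t)} .
\]
Bounding $\psi$ by a $\Kinf$ function, and $\eta$ by a continuous function that decreases strictly to zero, yields $\beta\in\KL$.

Now let $x=x'$. Let $\chi(d)$ be the supremum of $\Delta(t)$ over all $t,x,u,u'$ such that $2^{s+1-t}\delta u(s)\le d$ for $0\le s<t$. The function $\chi$ is nondecreasing and bounded by $2$. Take $\eps,T,\delta$ as in UF. If $t\ge T$ and $2^Td\le\delta$, then $\Delta(t)\le\eps$ by Remark~\ref{rem:window}. If $t<T$, then $\Delta(t)\le T(2L)^Td$. Thus $\chi(d)\to0$ as $d\to0$, and $\chi$ is bounded by some $\gamma\in\Kinf$.
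\end{proof}

\section{Necessity of the criterion}\label{sec:nec}

The first lemma says that a small solution of the switched linear system is, without any error, the difference of two solutions of the network.

\begin{lemma}\label{lem:realize}
Let $0<\eps<1/2$ and $\tau\in\mathbb N\cup\{\infty\}$. For $0\le t<\tau$, let $D_t$ be diagonal with diagonal entries in $[\eps,1-\eps]$, and let
\[
z(t+1)=M(D_t)z(t),\qquad |Wz(t)|^2\le\eps .
\]
If $z(0)\in X$, then there is a bounded input $u$ such that
\[
\phi(t,z(0),u)-\phi(t,0,u)=z(t)
\]
for all finite $t\le\tau$.
\end{lemma}

\begin{proof}
Choose $R\ge1$ with $\tanh'(R-1)\le\eps$. Let $0<h^2\le\eps$. Then $S(-h/2,h)\ge1-\eps$ by \eqref{eq:slope}, and $S(R,h)\le\eps$ by the mean value theorem. So $S(\cdot,h)$ takes every value in $[\eps,1-\eps]$ on the interval $[-1,R]$.

For each $t$ we can therefore choose $p(t)\in[-1,R]^n$ with
\[
\tanh\big(p(t)+Wz(t)\big)-\tanh p(t)=D_tWz(t).
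\]
In the components where $Wz(t)$ vanishes, any choice works. Define
\begin{gather*}
x(0):=0,\qquad x(t+1):=(1-a)x(t)+a\tanh p(t),\\
u(t):=p(t)-Wx(t).
\end{gather*}
Then $|u(t)|\le R+\|W\|$, and both $x(t)$ and $x(t)+z(t)$ solve \eqref{eq:net}.
\end{proof}

\begin{lemma}\label{lem:unstable}
Let $u$ be $k$-periodic, and let $x^*\in(-1,1)^n$ be a fixed point of $\Phi:=\phi(k,\cdot,u)$ with $\rho(\Phi'(x^*))>1$. Then $u$ has at least two responses.
\end{lemma}

\begin{proof}
A fixed point of a smooth map is Lyapunov unstable if the derivative there has spectral radius above one \cite[Theorem~5.1.5]{Hen81}. So there are $\eps>0$, points $y_j\to x^*$ in $X$ and integers $n_j$ with $|\Phi^{n_j}(y_j)-x^*|\ge\eps$. By continuity of $\Phi$, $n_j\to\infty$.

The compact sets $\Phi^j(X)$ are nested, and their intersection $\Lambda$ satisfies $\Phi(\Lambda)=\Lambda$. Any limit point $y$ of $\Phi^{n_j}(y_j)$ lies in $\Lambda$ and differs from $x^*$. Both $x^*$ and $y$ have infinite backward orbits in $\Lambda$. These define two different responses.
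\end{proof}

\begin{proposition}\label{prop:nec}
If $\jsr(W,a)>1$, then $\Sigma(W,a)$ has neither the pESP nor the LIM property.
\end{proposition}

\begin{proof}
By \eqref{eq:BW} there is a product
\[
\Pi=M(D_{k-1})\cdots M(D_0)\quad\text{with}\quad\rho(\Pi)>1 .
\]
By continuity of $\rho$, we may assume that all diagonal entries of the $D_t$ lie in $(0,1)$. We extend $D_t$ periodically in $t$.

Choose a $k$-periodic sequence $p(t)$ with $\tanh'(p_i(t))=(D_t)_{ii}$. Put
\[
x(t):=a\sum_{j\ge0}(1-a)^j\tanh p(t-1-j)
\]
and $u(t):=p(t)-Wx(t)$. Then $x$ is a $k$-periodic solution in $(-1,1)^n$ for the $k$-periodic input $u$. The derivative of the period map at $x(0)$ is $\Pi$. By Lemma~\ref{lem:unstable}, the pESP fails.

Next let $\Pi_s:=M(sD_{k-1})\cdots M(sD_0)$. We have $\rho(\Pi_0)=(1-a)^k<1$ and $\rho(\Pi_1)>1$, so $\rho(\Pi_s)=1$ for some $s\in(0,1)$. On a real invariant subspace of dimension one or two, $\Pi_s$ is similar to an orthogonal map. For $z(0)\neq0$ in this subspace, the vectors $\Pi_s^jz(0)$ are bounded and bounded away from zero.

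The same holds for the whole solution of $z(t+1)=M(sD_t)z(t)$. Indeed, each $z(t)$ is the image of one of these vectors, and is mapped to the next one, by products of at most $k$ factors. After multiplying $z(0)$ by a small constant, Lemma~\ref{lem:realize} applies with $\tau=\infty$. Hence LIM fails.
\end{proof}

\section{Rates of forgetting}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Part (i) follows from \eqref{eq:diff} and the definition of $\jsr$. Part (iii) follows from the failure of LIM in Proposition~\ref{prop:nec}. We prove (ii).

For two solutions with the same input, let $r(t)$ be their distance in the norm $V$. Lemma~\ref{lem:diss} gives $r(t+1)\le r(t)(1-cr(t)^2)$. As long as $r(t+1)>0$, this implies $r(t+1)^{-2}\ge r(t)^{-2}+2c$. Hence $\eta(t)\le(2ct)^{-1/2}$.

For the lower bound, fix $t\ge1$ and let $\|\cdot\|_V$ be the matrix norm induced by $V$. By \eqref{eq:three} there is $\Pi=M(D_{t-1})\cdots M(D_0)$ with $\|\Pi\|_V\ge1$. Put
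\[
\eps:=\frac1{8t},\qquad D_j':=(1-2\eps)D_j+\eps I .
\]
The diagonal entries of $D'_j$ lie in $[\eps,1-\eps]$. Moreover,
\[
M(D_j')-M(D_j)=2\eps\big(M(I/2)-M(D_j)\big)
\]
has norm at most $4\eps$, and every $M(D)$ has norm at most one. By telescoping, $\Pi':=M(D'_{t-1})\cdots M(D'_0)$ satisfies $\|\Pi'-\Pi\|_V\le4\eps t=1/2$. So $\|\Pi'\|_V\ge1/2$.

Let $r:=\sqrt\eps/(1+\|W\|)$, and choose $z(0)$ with $V(z(0))=r$ and $V(\Pi'z(0))\ge r/2$. By \eqref{eq:V}, the solution of $z(j+1)=M(D'_j)z(j)$ satisfies $|z(j)|\le r$. Thus Lemma~\ref{lem:realize} applies, and
\[
\eta(t)\ge\frac{r}{2K}=\frac{1}{2K(1+\|W\|)\sqrt{8t}} .\qedhere
\]
\end{proof}

\section{Undecidability of the echo state property}\label{sec:undec}

Blondel and Tsitsiklis \cite{BlT00} proved that $\jsr\le1$ is undecidable for general pairs of rational matrices. This does not apply directly to the sets $\{DW\}$. In these sets every neuron is switched independently, so one can mix rows of the two matrices that one would like to simulate.

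We first show that such mixing gains nothing if the two matrices have nearly constant positive entries. We then show that such pairs still encode Post's correspondence problem.

\subsection{Simulation of a pair of matrices}

\begin{lemma}\label{lem:sim}
Let all entries of $P_0,P_1\in\R^{n\times n}$ lie in $[\alpha,\frac54\alpha]$ for some $\alpha>0$, and let $r:=\jsr(\{P_0,P_1\})$. Put
\[
\mathcal N:=\{P_0G_0-P_1G_1:\ G_0,G_1\in\Dc\}.
\]
Then $\|\Pi\|_1\le\frac{25}{16}r^t$ for all $\Pi\in\mathcal N^t$. Moreover,
\begin{equation}\label{eq:W}
W:=\begin{pmatrix}P_0&-P_1\\P_0&-P_1\end{pmatrix}
\quad\text{satisfies}\quad\jsr(W,1)=r .
\end{equation}
\end{lemma}

\begin{proof}
The spectral radius of a nonnegative matrix is at least its smallest column sum. In particular, $r\ge\rho(P_0)\ge n\alpha$.

Let $P$ be a product of $t\ge1$ factors from $\{P_0,P_1\}$. Any two entries of its rightmost factor have ratio at most $5/4$, and therefore so do any two column sums of $P$. Hence $\|P\|_1\le\frac54\rho(P)\le\frac54r^t$. Define
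\[
\nu(y):=\sup\big\{r^{-t}\|Py\|_1:\ t\ge0,\ P\in\{P_0,P_1\}^t\big\}.
\]
Then $\|y\|_1\le\nu(y)\le\frac54\|y\|_1$ and $\nu(P_\sigma y)\le r\nu(y)$ for $\sigma=0,1$. Also, $0\le y\le\tilde y$ implies $\nu(y)\le\nu(\tilde y)$.

Call $y$ \emph{mixed} if it has both a positive and a negative entry. Set
\[
\Psi(y):=\begin{cases}\frac{25}{16}\|y\|_1,&y\text{ mixed},\\ \nu(y),&\text{otherwise}.\end{cases}
\]
Then $\|y\|_1\le\Psi(y)\le\frac{25}{16}\|y\|_1$. For the first claim it suffices to prove $\Psi(y')\le r\Psi(y)$ whenever $y'=Ny$ with $N\in\mathcal N$.

The entries of $N$ have modulus at most $\frac54\alpha$. Two entries in the same column of $N$ differ by at most $\alpha/2$. Consequently,
\[
\|y'\|_1\le\tfrac54r\|y\|_1,\qquad \max_iy'_i-\min_iy'_i\le\tfrac\alpha2\|y\|_1 .
\]
There are three cases.

\emph{Case 1: $y'$ is mixed.} Then $|y'_i|\le\frac\alpha2\|y\|_1$ for every $i$. So $\|y'\|_1\le\frac r2\|y\|_1$ and $\Psi(y')\le\frac{25}{32}r\|y\|_1\le r\Psi(y)$.

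\emph{Case 2: $y$ is mixed and $y'$ is not.} Then
\[
\Psi(y')\le\tfrac54\|y'\|_1\le\tfrac{25}{16}r\|y\|_1=r\Psi(y).
\]

\emph{Case 3: neither is mixed.} Since $\Psi$ is even, we may assume $y\ge0$. Then $-P_1y\le y'\le P_0y$. Hence either $0\le y'\le P_0y$ or $0\le-y'\le P_1y$. In both cases $\nu(y')\le r\nu(y)$.

This proves the first claim. As $P_0,-P_1\in\mathcal N$, it follows that $\jsr(\mathcal N)=r$.

Finally, $W=BC$ with $B:=\left(\begin{smallmatrix}I\\I\end{smallmatrix}\right)$ and $C:=(P_0,\ -P_1)$. For $D=\diag(G_0,G_1)$ we have $CDB=P_0G_0-P_1G_1$. By cyclic permutation, a product of matrices $DBC$ has the same spectral radius as the corresponding product of matrices $CDB$. Now \eqref{eq:BW} gives $\jsr(W,1)=\jsr(\mathcal N)=r$.
\end{proof}

\subsection{Encoding of Post's correspondence problem}

An instance of Post's correspondence problem (PCP) with five pairs consists of words $g_i,h_i$, $i=1,\dots,5$, which we may take over the alphabet $\{1,2\}$. A \emph{solution} is a nonempty sequence $i_1,\dots,i_k$ with $g_{i_1}\cdots g_{i_k}=h_{i_1}\cdots h_{i_k}$. Neary \cite{Nea15} proved that the existence of a solution is undecidable.

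Step 1 of the next proof is the standard encoding of the PCP by a squared difference, cf.\ \cite{BlC03}.

\begin{lemma}\label{lem:pcp}
From an instance of the PCP with five pairs one can compute $P_0,P_1\in\Q^{44\times44}$, with entries in $[\frac1{50},\frac1{40}]$, such that $\jsr(\{P_0,P_1\})>1$ if and only if the instance has a solution.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For a sequence $i_1,\dots,i_k$, let $p$ and $q$ be the numbers with ternary digits $g_{i_1}\cdots g_{i_k}$ and $h_{i_1}\cdots h_{i_k}$. Since the digit $0$ does not occur, $p=q$ exactly when the two words agree. Let $e:=1$ if $k=0$, and $e:=0$ otherwise.

Appending an index $i$ changes $p$ and $q$ by affine maps with integer coefficients. It therefore multiplies the vector
\[
(e,\,1,\,p,\,q,\,p^2,\,pq,\,q^2)^\top
\]
by an integer $7\times7$ matrix $B_i$. Let $s_0:=(1,1,0,\dots,0)^\top$, and let $\ell^\top$ be the linear functional that gives $1-e-(p-q)^2$. Then
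\begin{equation}\label{eq:value}
\ell^\top B_{i_k}\cdots B_{i_1}s_0\ \begin{cases}=1&\text{for a solution},\\ \le0&\text{otherwise}.\end{cases}
\end{equation}

\textbf{Step 2.} We pass to two letters. Write vectors in $\R^{43}$ as $\xi=(\omega;\xi_0,\dots,\xi_5)$, with $\omega\in\R$ and $\xi_i\in\R^7$. Define
\begin{align*}
A_0\xi&:=(0;\,0,\xi_0,\dots,\xi_4),\\
A_1\xi&:=\Big(0;\ \omega s_0+\sum_{i=1}^5B_i\xi_i,\ 0,\dots,0\Big).
\end{align*}
Further let $v_0:=0$, $v_1:=(1;0,\dots,0)$, $\lambda_0:=0$ and $\lambda_1^\top\xi:=\ell^\top\xi_0$. For a binary word of length at least two, put
\[
f(\sigma_0\cdots\sigma_m):=\lambda_{\sigma_m}^\top A_{\sigma_{m-1}}\cdots A_{\sigma_1}v_{\sigma_0}.
\]
A nonzero vector survives the first two letters only if they are $11$, and then $\xi_0=s_0$. From then on, a block $0^i1$ with $1\le i\le5$ multiplies $\xi_0$ by $B_i$. Applying $A_1$ twice in a row, or $A_0$ six times in a row, annihilates the vector. Hence $f$ vanishes except on the words
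\begin{equation}\label{eq:words}
11\;0^{i_1}1\cdots0^{i_k}1\;1,\qquad k\ge0,\quad 1\le i_j\le5 .
\end{equation}
On these words $f$ has the value \eqref{eq:value}.

\textbf{Step 3.} For $\eps>0$ let
\[
Q_\sigma:=\begin{pmatrix}1&\eps\lambda_\sigma^\top\\ \eps v_\sigma&\eps A_\sigma\end{pmatrix},\qquad
P_\sigma:=JQ_\sigma J^{-1},
\]
where $J$ is the invertible matrix with columns $\one$, $e_2-e_1,\dots,e_{44}-e_1$. The first row of $J^{-1}$ is $\one^\top/44$. So $P_\sigma\to\one\one^\top/44$ as $\eps\to0$. By trying $\eps=1,\frac12,\frac14,\dots$ we find a value for which all entries of $P_0$ and $P_1$ lie in $[\frac1{50},\frac1{40}]$. We fix this $\eps$.

\textbf{Step 4.} For a binary sequence $\sigma_0,\sigma_1,\dots$ put
\[
c_t:=e_1^\top Q_{\sigma_{t-1}}\cdots Q_{\sigma_0}e_1
=\tfrac1{44}\one^\top P_{\sigma_{t-1}}\cdots P_{\sigma_0}\one .
\]
The product on the right is nonnegative and nonzero. So $c_t>0$, and $44c_t$ is the sum of the moduli of its entries. Eliminating the last 43 coordinates from the recursion defined by the $Q_\sigma$ gives $c_0=1$ and
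\begin{equation}\label{eq:renewal}
c_{t+1}=c_t+\sum_{s=0}^{t-1}\eps^{t-s+1}f(\sigma_s\cdots\sigma_t)\,c_s .
\end{equation}

If the instance has no solution, then $f\le0$. Thus $c_t\le1$ for every binary sequence, all products are bounded, and $\jsr(\{P_0,P_1\})\le1$.

If $i_1,\dots,i_k$ is a solution, let the sequence repeat the word
\[
w:=1\,0^{i_1}1\cdots0^{i_k}1
\]
of length $L\ge3$. The pair $11$ then occurs only across the boundary of two periods. So the only subword of the form \eqref{eq:words} is $1w1$, and $f(1w1)=1$. It occupies the positions from $jL-1$ to $(j+1)L$ for each $j\ge1$. By \eqref{eq:renewal}, $c_t$ is nondecreasing and
\[
c_{(j+2)L-1}\ge c_{(j+1)L+1}\ge(1+\eps^{L+2})\,c_{jL-1}.
\]
Hence $c_t$ grows exponentially, and $\jsr(\{P_0,P_1\})>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}

Let $P_0,P_1$ be given by Lemma~\ref{lem:pcp}. They satisfy the assumption of Lemma~\ref{lem:sim} with $\alpha=1/50$.

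\begin{proof}[Proof of part (i)]
Define $W\in\Q^{88\times88}$ by \eqref{eq:W}. By Theorem~\ref{thm:main} and Lemmas~\ref{lem:sim} and~\ref{lem:pcp}, $\Sigma(W,1)$ has the ESP if and only if the instance has no solution.
\end{proof}

\begin{proof}[Proof of part (ii)]
We let one input switch the two matrices at consecutive times. Consider the network with state $(y_0,y_1,y_2,y_3,\omega)\in(\R^{44})^4\times\R$ given by
\begin{equation}\label{eq:single}
\begin{aligned}
y_0^+&=\tanh(m+v\one), & y_2^+&=\tanh(y_0-\omega\one),\\
y_1^+&=\tanh(m), & y_3^+&=\tanh(y_1+v\one),\\
\omega^+&=\tanh(v), & m&:=P_0y_2-P_1(y_3-\omega\one).
\end{aligned}
\end{equation}
Here $^+$ denotes the value at the next time. This network has the form required in (ii). Call its weight matrix $\tilde W$.

Consider a solution of $\zeta(t+1)=D_t\tilde W\zeta(t)$ with $D_t\in\Dc$, and name the components of $\zeta$ as in \eqref{eq:single}. The last row of $\tilde W$ is zero, so $\omega(t)=0$ for $t\ge1$. Let $G_{j,t}$ be the block of $D_t$ that belongs to $y_j$. Whenever $\omega(t)=0$, we have
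\begin{equation}\label{eq:twostep}
m(t+2)=\big(P_0G_{2,t+1}G_{0,t}-P_1G_{3,t+1}G_{1,t}\big)m(t).
\end{equation}
The matrix in \eqref{eq:twostep} belongs to $\mathcal N$.

Suppose that the instance has no solution. By Lemmas~\ref{lem:sim} and~\ref{lem:pcp}, $|m(t)|$ is bounded by a multiple of $|\zeta(0)|$, uniformly in $t$ and in the choice of the $D_t$. The same then holds for $|\zeta(t)|$. Thus $\jsr(\tilde W,1)\le1$, and by Theorem~\ref{thm:main} every bounded input has exactly one response.

Suppose that the instance has a solution. By Lemma~\ref{lem:pcp} and \eqref{eq:BW} there is a product $P=P_{\sigma_{k-1}}\cdots P_{\sigma_0}$ with $\rho(P)>1$. For $R>0$ define a $2k$-periodic input by
\[
\big(v(2j),v(2j+1)\big):=\begin{cases}(0,R),&\sigma_j=0,\\(R,0),&\sigma_j=1,\end{cases}
\]
for $0\le j<k$. Then \eqref{eq:single} has the periodic solution
\[
\omega(t)=\tanh v(t-1),\quad y_0=y_3=\omega\one,\quad y_1=y_2=0,
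\]
which lies in the open cube. Let $d_t:=\tanh'(v(t))$. The linearization along this solution has $G_{0,t}=G_{3,t}=d_tI$ and $G_{1,t}=G_{2,t}=I$. So \eqref{eq:twostep} becomes
\[
m(t+2)=(d_tP_0-d_{t+1}P_1)\,m(t).
\]

Let $Z$ be the resulting matrix that maps $m(0)$ to $m(2k)$. As $R\to\infty$, $Z$ tends to $P$ or to $-P$. Fix $R$ with $\rho(Z)>1$, and choose $m_0$ such that $Z^jm_0$ grows exponentially. The vector $Zm_0$ lies in the range of $(P_0,\ -P_1)$. It therefore equals $m(0)$ for some $\zeta(0)$ with $\omega(0)=0$.

Thus the linearization has an exponentially growing solution, and the derivative of the period map has spectral radius above one. By Lemma~\ref{lem:unstable}, the bounded input $v$ has two responses.
\end{proof}

\section{Conclusion and relation to previous results}

We have determined the weight matrices for which a standard or leaky $\tanh$ network has the echo state property for all inputs. They are exactly those with $\jsr(W,a)\le1$. For this class of networks, the pointwise limit property, uniqueness of the responses to periodic inputs, $\delta$ISS and fading memory all coincide with the ESP.

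The criterion contains the classical ones. For $a=1$ we have
\[
\rho(W)\le\jsr(W,1)\le\inf_R\|RWR^{-1}\|_2,
\]
where $R$ runs through the invertible diagonal matrices. This recovers \eqref{eq:known} and the $\tanh$ case of the boundary result in \cite{May17}. Examples~\ref{ex:rankone} and~\ref{ex:jordan} show networks with the ESP beyond these conditions. Theorem~\ref{thm:rates} extends the power-law forgetting found in \cite{May17} to all critical strongly connected networks and identifies its exact worst-case order.

Theorem~\ref{thm:undec} shows that the gap left by the LMI conditions cannot be closed by any finite test. Undecidability of stability was known for autonomous networks with a saturated linear activation \cite{BBK01}. Our result concerns the analytic activation used in practice, and stability under all inputs.

Throughout, the amplitude of the input was not prescribed. For a given input or a given compact input range, echo states may exist although $\jsr>1$ \cite{MaJ13}, and we do not characterize that situation. We also leave open the decay rate of critical networks that are not strongly connected, and the smallest number of neurons for which the ESP is undecidable.

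\end{document}
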